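\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\title[Simplicity for product systems and unitary twists]{Simplicity of $C^*$-algebras of product systems and of higher-rank graphs with unitary twists}
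\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise simplicity of the covariance algebra of an arbitrary product system of
$C^*$-correspondences over $\NN^k$. This class contains the twisted $k$-graph algebras and
twisted Deaconu--Renault algebras, and also allows twists by unitary matrices and
noncommutative coefficients. For a cofinal system we attach to each $p\in\ZZ^k$ a number,
computed from the correspondences, which is either zero or at least one. The zeros form a group
whose dual is the primitive ideal space. For full systems over unital algebras the criterion
becomes algebraic, and extends Schweizer's theorem to every rank. We give applications to
crossed products by quasifree actions and to unitary commutation relations.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-graph $\Lambda$ \cite{KP} and a $\TT$-valued $2$-cocycle $c$ on $\Lambda$ determine a
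twisted algebra $C^*(\Lambda,c)$ \cite{KPS1}. The irrational rotation algebras show that a
twist can make a nonsimple algebra simple. Kumjian, Pask and Sims \cite[Theorem~3.4]{KPS2}
determined when this happens. For a cofinal row-finite $k$-graph with no sources, they proved
that $C^*(\Lambda,c)$ is simple exactly when the path groupoid acts minimally on the product of
the infinite-path space with a certain torus. Armstrong, Brownlowe and Sims \cite{ABS} extended
this to $2$-cocycles on Deaconu--Renault groupoids, and Christensen and Neshveyev
\cite{CN1,CN2} have since described the primitive ideal spaces of large classes of \'etale
groupoid algebras.

All of this work rests on a groupoid model. The path groupoid is available because the twist is
scalar, so that the commutation relations between edges read $s_es_f=z\,s_{f'}s_{e'}$. If we
allow $s_es_f=\sum u^{ef}_{f'e'}s_{f'}s_{e'}$ for a unitary matrix $u$, as Power and Solel
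\cite{PS} do for one vertex, then the projections $s_\lambda s_\lambda^*$ need not commute, and
the infinite-path space is lost. The natural setting for such relations is that of product
systems of $C^*$-correspondences \cite{F2,SY,Se1}. Here Schweizer \cite{Sch} characterised
simplicity for a single full correspondence over a unital algebra, and Olesen and Pedersen
\cite{OP} did so for crossed products by abelian groups. For higher-rank systems there are
sufficient conditions, due to Fowler \cite{F1} and to Kwa\'sniewski and Szyma\'nski \cite{KS},
but we know of no general condition that is also necessary.

Theorem~\ref{thm:main} supplies one for every product system $X$ over $\NN^k$, or over any
finitely generated cancellative commutative monoid. The coefficient algebra is arbitrary, and
the system need not be proper, full, injective or compactly aligned. When the left actions are
injective, finite generation is not needed either, and the result reads as follows. For vectors
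$\xi\in X_m$ and $\eta\in X_n$, with creation operators $T_\xi$ and $T_\eta$, put
\[
\Delta(\xi,\eta)=\sup_S\|(T_\xi ST_\xi^*)\otimes1_n-(T_\eta ST_\eta^*)\otimes1_m\|,
\]
where $S$ runs over the compact contractions between fibres of $X$. Then the algebra $\Oo_X$ is
simple if and only if $X$ is cofinal and $\Delta(\xi,\eta)\ge1$ for all unit vectors of different
degrees. Cofinality amounts to the absence of gauge-invariant ideals, and is the usual condition
for $k$-graphs. If $X$ is cofinal and the inequality fails once, then $\Delta$ takes arbitrarily
small values on pairs of unit vectors with the same difference of degrees. These differences
form a group, whose dual is $\Prim\Oo_X$.

Often the estimate can be replaced by an identity. Theorem~\ref{thm:exact} shows, for example,
that an arbitrary unitary twist of a strongly connected $k$-graph has a nonsimple algebra if and
only if there are nonzero $\xi,\eta$ of different degrees with $\xi\zeta\eta=\eta\zeta\xi$ for
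all $\zeta$ in the system. It also gives Schweizer's theorem in every rank. Example~\ref{ex:approx}
shows that exact periodicity does not detect all nonsimple algebras in general.

The proof has two halves. If there are ideals but no gauge-invariant ones, then a classical
argument, going back to \cite{OP}, produces a central unitary multiplier of nonzero degree.
Approximating it gives pairs with small $\Delta$, and compressing it, in the spirit of
\cite{Sch}, gives exact periodicity. The lower bound for $\Delta$ comes from a representation
induced from a pure state of the fixed-point algebra. Its homogeneous subspaces play the part
of an orbit in the path groupoid. The definition of $\Delta$ is suggested by the aperiodicity
condition of Lewin and Sims \cite{LS} and the cycline pairs of \cite{BNR}, which make the same
comparison for paths $\xi,\eta$ and range projections $S$.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:period} we compute norms in
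$\Oo_X$, discuss cofinality and state the main theorem, which is proved in
Section~\ref{sec:proof}. Section~\ref{sec:exact} treats exact periodicity and twisted crossed
products by quasifree actions. Section~\ref{sec:examples} contains examples, including a
complete list of the nonsimple algebras given by unitary commutation relations between two
pairs of isometries.

\section{Background}\label{sec:background}

We fix a discrete abelian group $G$ and a submonoid $P$ with $G=P-P$; the main case is
$P=\NN^k$. Ideals are closed and two-sided, and nothing is assumed separable. If $Q$ is a
submonoid of $G$, a statement holds \emph{for large $N\in Q$} if it holds on $N_0+Q$ for some
$N_0\in Q$.

Given a continuous action $\gamma$ of $\widehat G$ on a $C^*$-algebra $B$, we put
$B_p=\{b:\gamma_\chi(b)=\chi(p)b\text{ for all }\chi\}$, and call its elements
\emph{homogeneous of degree $p$}. These subspaces have dense span. Averaging gives a contractive
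projection onto each $B_p$, which is a faithful conditional expectation when $p=0$, and $B_0$
contains an approximate identity for $B$.

\subsection{Product systems}
Let $A$ be a nonzero $C^*$-algebra. A \emph{product system} $X$ over $P$ with coefficient
algebra $A$ consists of $C^*$-correspondences $X_n$ over $A$, for $n\in P$, with nondegenerate
left actions $\phi_n$ and with $X_0=A$, together with an associative multiplication. The
multiplication extends the module actions and induces unitary bimodule maps
$X_m\otimes_AX_n\to X_{m+n}$. We put $X_g=0$ for $g\notin P$. We call $X$ \emph{injective} if
every $\phi_n$ is injective, and \emph{proper} if every $\phi_n(A)\subseteq\Kk(X_n)$.

Each $S\in\Ll(X_i,X_j)$ gives $S\otimes1_n\in\Ll(X_{i+n},X_{j+n})$, which has the same norm if
$\phi_n$ is injective. If $S$ is a bimodule map, then $1_n\otimes S$ is defined between the same
spaces. An ideal $J$ of $A$ is \emph{$X$-invariant} if $\langle X_n,JX_n\rangle\subseteq J$, or
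equivalently $JX_n\subseteq X_nJ$, for all $n$.

A \emph{copy of $X$} in a $C^*$-algebra is a multiplicative, fibrewise linear map $t$, injective
on $A$, with $t(\xi)^*t(\eta)=t(\langle\xi,\eta\rangle)$ for $\xi,\eta$ in the same fibre. It is
isometric, and we suppress $t$. Then $\Kk(X_i,X_j)$ is identified isometrically with
$\clsp\,X_jX_i^*$, and $X_m^*X_{m+n}\subseteq X_n$. A \emph{word} is a product of elements of
the $X_n$ and their adjoints, and has a degree in $G$. For a word $w$ of degree $p$ and large
$N\in P$,
\begin{equation}\label{eq:words}
wX_N\subseteq X_{N+p},\quad\text{and}\quad wX_N\subseteq X_{N+p}J\ \text{ if a letter of $w$ lies in $J$,}
\end{equation}
where $J$ is any $X$-invariant ideal. The resulting map $X_N\to X_{N+p}$ does not depend on the
copy of $X$.

\subsection{Covariance algebras}
The operators $T_\xi\colon\zeta\mapsto\xi\zeta$ on $\bigoplus_nX_n$ form a copy of $X$, which
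generates the Fock algebra $\Tt_X$. We write $\Oo_X$ for Sehnem's covariance algebra
$A\times_XP$. We use only the following facts, which come from \cite[Theorem~3.10]{Se1} and the
main theorem of \cite{Se2}, since $G$ is amenable.
\begin{itemize}
\item[(O1)] $\Oo_X$ is a quotient of $\Tt_X$, and the quotient map is injective on $A$.
\item[(O2)] $\Oo_X$ has a gauge action $\gamma$ of $\widehat G$ for which $X_n$ has degree $n$.
\item[(O3)] Every nonzero $\gamma$-invariant ideal has nonzero intersection with $A$.
\end{itemize}
For compactly aligned systems over $\NN^k$, this is the Cuntz--Nica--Pimsner algebra of
\cite{SY}; see \cite[Section~4]{Se1}.

\subsection{Unitary twists of \texorpdfstring{$k$}{k}-graphs}
Let $\Lambda$ be a row-finite $k$-graph with no sources, with the conventions of \cite{KPS2}.
Let $A=c_0(\Lambda^0)$, and let $X_n$ be the graph correspondence densely spanned by
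$\{\delta_\lambda:\lambda\in\Lambda^n\}$, so that $\delta_vX_n\delta_w=\ell^2(v\Lambda^nw)$. By a
\emph{unitary twist} of $\Lambda$ we mean a family $c$ of unitary bimodule automorphisms
$c_{m,n}$ of $X_{m+n}$, trivial when $m$ or $n$ is zero, for which the product
\[
\delta_\mu\delta_\nu=c_{d(\mu),d(\nu)}(\delta_{\mu\nu})\qquad(s(\mu)=r(\nu))
\]
is associative; other products are zero. We obtain an injective proper product system
$X(\Lambda,c)$ over $\NN^k$, and write $C^*(\Lambda,c)$ for its covariance algebra and
$s_\lambda$ for the image of $\delta_\lambda$. The twists in which all $c_{m,n}$ are diagonal are
precisely the $\TT$-valued $2$-cocycles. Example~\ref{ex:known} shows that our notation agrees
with that of \cite{KPS1} in this case.

\section{The periodicity group of a product system}\label{sec:period}

We first show that norms can be computed on the fibres of the system, as in the construction of
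Doplicher and Roberts \cite{DR}. To deal with noninjective systems later, we allow algebras
slightly larger than the one that the system generates.

Let $Y$ be an injective product system over a submonoid $Q$ of $G$, with coefficient algebra
$I$. Suppose that $C$ contains a copy of $Y$, and carries an action $\gamma$ of $\widehat G$ with
$Y_n\subseteq C_n$. Call $b\in C_p$ \emph{local} if $bY_N\subseteq Y_{N+p}$ and
$b^*Y_N\subseteq Y_{N-p}$ for large $N\in Q$. Products and adjoints of local elements are local.
We call $C$ a \emph{model} of $Y$ if the local elements are dense in each $C_p$, and every
nonzero $\gamma$-invariant ideal of $C$ has nonzero intersection with $I$.

\begin{lem}\label{lem:norm}
Let $C$ be a model of $Y$, and let $b\in C_p$ be local. Then $\|b\|=\|b|_{Y_N}\|$ for large
$N\in Q$. In particular, $C_p=0$ unless $p\in Q-Q$.
\end{lem}
\begin{proof}
If $p\notin Q-Q$, then $b$ and $b^*$ vanish on $Y_N$ for large $N$. Otherwise, for large $N$, the
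map $b|_{Y_N}\colon Y_N\to Y_{N+p}$ is adjointable and $b|_{Y_{N+j}}=b|_{Y_N}\otimes1_j$. As $Y$
is injective, $\|b|_{Y_N}\|$ has an eventually constant value $|b|\le\|b\|$ in both cases. We
have $|bb'|\le|b||b'|$, $|b^*|=|b|$ and $|b^*b|=|b|^2$, and these seminorms extend continuously
to the $C_p$.

The homogeneous elements with $|b|=0$ have as their closed span a $\gamma$-invariant ideal $L$.
Averaging shows that $|\cdot|$ vanishes on $L\cap C_0$. Since $|a|=\|a\|$ for $a\in I$, we get
$L\cap I=0$, and so $L=0$. Thus $|\cdot|$ is a $C^*$-norm on the $C^*$-algebra $C_0$, and equals
its given norm. The $C^*$-identity now gives the result for every $p$.
\end{proof}

\begin{cor}\label{cor:recognise}
Suppose that $X$ is injective. Then $\Oo_X$ is a model of $X$. If $B$ is generated by a copy of
$X$ and satisfies \textup{(O2)} and \textup{(O3)}, then $B$ is canonically isomorphic to $\Oo_X$.
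\end{cor}
\begin{proof}
Words are local by~\eqref{eq:words}, so $B$ and $\Oo_X$ are models. By Lemma~\ref{lem:norm}, a
linear combination of words of degree zero has the same norm in both. Consider the subalgebra
of $B\oplus\Oo_X$ generated by the diagonal copy of $X$. Its two coordinate projections are
surjective, equivariant and isometric on the fixed-point algebra, so they are isomorphisms.
\end{proof}

\begin{example}\label{ex:known}
The algebra of a $\TT$-valued cocycle on $\Lambda$, as defined in \cite{KPS1}, is generated by a
copy of $X(\Lambda,c)$. It satisfies (O3) by the gauge-invariant uniqueness theorem
\cite[Corollary~7.7]{KPS1}, so it is $\Oo_{X(\Lambda,c)}$.

Similarly, let $\sigma$ be a continuous $2$-cocycle on the Deaconu--Renault groupoid $\Gg_T$ of
an action $T$ of $\NN^k$, as in \cite{ABS}. The closures $X_n$ of the spaces
$C_c(\{(x,n,T^nx):x\in\Gg_T^{(0)}\})$ form an injective product system that generates
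$C^*(\Gg_T,\sigma)$. The degree-zero subgroupoid is principal and amenable, so (O3) holds, and
$C^*(\Gg_T,\sigma)=\Oo_X$.
\end{example}

We call $X$ \emph{cofinal} if every nonzero $X$-invariant ideal of $A$ generates $\Oo_X$ as an
ideal. The intersection of $A$ with an ideal of $\Oo_X$ is $X$-invariant. So by (O3), $X$ is
cofinal exactly when $\Oo_X$ has no nontrivial $\gamma$-invariant ideals. This certainly holds
if $A$ has no nontrivial $X$-invariant ideals. In the two most familiar situations it can be
read off as follows.

\begin{lem}\label{lem:cofinal}
\begin{enumerate}
\item An injective proper system $X$ is cofinal if and only if
$\inf_N\dist(\phi_N(a),\Kk(X_NJ))=0$ for all $a\in A$ and all nonzero $X$-invariant ideals $J$.
\item If $A$ is unital and every $X_n$ is full, then $X$ is cofinal if and only if $A$ has no
nontrivial $X$-invariant ideals.
\end{enumerate}
\end{lem}
\begin{proof}
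Let $J$ be $X$-invariant, and let $L$ be the ideal of $\Oo_X$ that it generates. Then $L_0$ is
the closed span of the words $w$ of degree zero having a letter in $J$.

(1) For large $N$, such a word restricts to a compact operator on $X_N$ with range in $X_NJ$,
and so to an element of $\Kk(X_NJ)$. By Lemma~\ref{lem:norm}, $w$ equals this element in
$\Oo_X$, and likewise $a=\phi_N(a)$. Thus $L_0$ is the closure of $\bigcup_N\Kk(X_NJ)$, and the
stated condition says that $A\subseteq L$.

(2) If $L=\Oo_X$, then some linear combination $b$ of such words has $\|1-b\|<1$. For large $N$,
write $1=\sum_i\zeta_i^*\zeta_i$ with finitely many $\zeta_i\in X_N$. Then
$\sum_i\zeta_i^*b\zeta_i$ is invertible, and lies in $J$ by~\eqref{eq:words}. So $J=A$.
\end{proof}

For $X(\Lambda,c)$, the invariant ideals correspond to the hereditary sets $H\subseteq\Lambda^0$.
Condition~(1) says that if $H\ne\emptyset$, then each vertex $v$ has
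$s(v\Lambda^N)\subseteq H$ for some $N$. By compactness of $v\Lambda^\infty$ this is cofinality
of $\Lambda$, whatever the twist.

If $I$ is a nonzero $X$-invariant ideal, then the spaces $IX_n$ form a product system $IX$ with
coefficient algebra $I$. We call $I$ \emph{reduced} if each $I\cap\ker\phi_n$ is either $0$ or
$I$. If $X$ is injective, then $A$ itself is reduced.

\begin{prop}\label{prp:reduced}
If $P$ is finitely generated, then every product system over $P$ has a reduced ideal. For any
$P$, if $I$ is a reduced ideal, then $Q=\{n:IX_n\ne0\}$ is a submonoid and $Y=IX$ is an injective
product system over $Q$. If moreover $X$ is cofinal, then $C=\overline{I\Oo_XI}$ is a full
hereditary subalgebra of $\Oo_X$, has no nontrivial $\gamma$-invariant ideals, and is a model
of $Y$.
\end{prop}
\begin{proof}
Each $\ker\phi_n$ is $X$-invariant. Indeed, if $aX_n=0$ then $aX_{n+m}=0$, and so
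$\langle\xi,a\eta\rangle\zeta=\xi^*a\eta\zeta=0$ for $\xi,\eta\in X_m$ and $\zeta\in X_n$. Also,
the action of $I$ on $IX_n$ has kernel $I\cap\ker\phi_n$, and a tensor product of
correspondences with injective left actions has an injective left action. This gives the second
assertion.

Suppose that $e_1,\dots,e_k$ generate $P$. Start with $I=A$, and for $i=1,\dots,k$ in turn
replace $I$ by $I\cap\ker\phi_{e_i}$ whenever the latter is nonzero. At the end each $IX_{e_i}$
is zero or has an injective left action of $I$. The same then holds for their tensor products,
so $I$ is reduced.

Now let $X$ be cofinal and $I$ reduced. Then $C$ is full and hereditary, so its
$\gamma$-invariant ideals correspond to those of $\Oo_X$, and are trivial. It remains to show
that $awa'$ is local for $a,a'\in I$ and each word $w$. By (O1) we may compute in $\Tt_X$. Let
$g_1,\dots,g_r$ be the degrees of the final segments of $w$, and let $\tau\in Y_N$. If each
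$g_t+Q$ meets $P$, then all $N+g_t$ lie in $P$ for large $N\in Q$, and then
$wT_\tau=T_{w\tau}$. Otherwise $w$ annihilates $\bigoplus_{j\in Q}X_j$. This module contains the
range of $T_\tau$, because $\tau X_j\subseteq IX_{N+j}$, and so $wT_\tau=0$. In either case
$awa'Y_N\subseteq Y_{N+p}$ for large $N$, where $p$ is the degree of $w$. The adjoint of $awa'$
has the same form.
\end{proof}

Fix a reduced ideal $I$, with $Y$ and $Q$ as above. For $\xi\in Y_m$ and $\eta\in Y_n$, define
\begin{equation}\label{eq:Delta}
\Delta(\xi,\eta)=\sup\big\|(T_\xi ST_\xi^*)\otimes1_n-(T_\eta ST_\eta^*)\otimes1_m\big\|.
\end{equation}
The supremum is over $i,j\in Q$ and $S\in\Kk(Y_i,Y_j)$ with $\|S\|\le1$. Here
$T_\xi ST_\xi^*\in\Kk(Y_{m+i},Y_{m+j})$, so the norm is that of $\Ll(Y_{m+n+i},Y_{m+n+j})$. For
finitely supported vectors in $X(\Lambda,c)$, it is the norm of a finite matrix. For $p\in G$,
put
\[
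\Delta(p)=\inf\{\Delta(\xi,\eta):\xi\in Y_m,\ \eta\in Y_n,\ m-n=p,\ \|\xi\|=\|\eta\|=1\},
\]
where $\inf\emptyset=\infty$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $X$ be a product system over $P$, and let $I$ be a reduced ideal. \textup{(}One exists
whenever $P$ is finitely generated, and one may take $I=A$ whenever $X$ is injective.\textup{)}
Then $\Oo_X$ is simple if and only if $X$ is cofinal and
\[
\Delta(\xi,\eta)\ge1\quad\text{for all $m\ne n$ and all unit vectors $\xi\in IX_m$, $\eta\in IX_n$.}
\]
More precisely, suppose that $X$ is cofinal. Then for each $p\in G$, either $\Delta(p)=0$ or
$\Delta(p)\ge1$. The set $\Per(X):=\{p:\Delta(p)=0\}$ is a subgroup of $G$ that does not depend
on $I$, and $\Prim\Oo_X$ is homeomorphic to its dual group.
\end{thm}

We prove this in the next section. In preparation, we interpret $\Delta$ inside a model.

\begin{lem}\label{lem:Delta}
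Let $C$ be a model of $Y$. For $\xi\in Y_m$ and $\eta\in Y_n$,
\[
\Delta(\xi,\eta)=\sup\{\|\xi b\xi^*-\eta b\eta^*\|:b\in C\text{ homogeneous},\ \|b\|\le1\}.
\]
\end{lem}
\begin{proof}
For $S\in\Kk(Y_i,Y_j)\subseteq C$, the element $\xi S\xi^*-\eta S\eta^*$ is local, and its
restriction to $Y_{m+n+i}$ is the operator in~\eqref{eq:Delta}. The two have the same norm, by
Lemma~\ref{lem:norm} and injectivity. This gives the inequality $\le$.

For the converse it suffices to consider a local contraction $b\in C_g$ with $g\in Q-Q$. Choose
$i\in Q$ with $i+g\in Q$ and $bY_i\subseteq Y_{i+g}$, and an approximate identity $(e_\alpha)$
for $\Kk(Y_i)$. Each $be_\alpha$ is a contraction in $\Kk(Y_i,Y_{i+g})$. If $N\in m+n+i+Q$ and
$\tau\in Y_N$, then $\xi^*\tau$ and $\eta^*\tau$ lie in fibres over $i+Q$, on which $e_\alpha$
converges pointwise to the identity. Hence
\[
\|(\xi b\xi^*-\eta b\eta^*)\tau\|
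=\lim_\alpha\|(\xi be_\alpha\xi^*-\eta be_\alpha\eta^*)\tau\|\le\Delta(\xi,\eta)\|\tau\|.
\]
Lemma~\ref{lem:norm} finishes the proof.
\end{proof}

\section{Central unitaries and a lower bound}\label{sec:proof}

In the next two propositions, $B$ is a nonzero $C^*$-algebra with a continuous action $\gamma$ of
$\widehat G$, and $B$ has no nontrivial $\gamma$-invariant ideals. The first is well known in
substance (compare \cite{OP}), and we prove it in the form that we need.

\begin{prop}\label{prp:prim}
The group $\widehat G$ acts transitively on $\Prim B$. If $K$ is the common stabiliser, then $K$
is closed and $\Prim B\cong\widehat G/K$. For each $p\in K^\perp$ there is a central unitary
multiplier $U_p$ of $B$ with $U_pB_q\subseteq B_{p+q}$ for all $q$.
\end{prop}
\begin{proof}
Choose positive $a,a'\in B_0$ with $a'a=a\ne0$. The ideal generated by $a$ is
$\gamma$-invariant, so no proper ideal contains $a$. Hence $a'$ has distance at least $1$ from
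every proper ideal, and Zorn's lemma gives a maximal ideal $L$. Let $\pi\colon B\to B/L$ be the
quotient map. The ideals $L_\chi=\ker(\pi\circ\gamma_\chi)$ are maximal, and so primitive.

For a nonempty closed set $F\subseteq\widehat G$, define $\Psi_F\colon B\to C(F,B/L)$ by
$\Psi_F(b)(\chi)=\pi(\gamma_\chi(b))$. Its kernel is $\bigcap_{\chi\in F}L_\chi$. Let $L'$ be a
primitive ideal containing this kernel, and take a pure state whose GNS representation has
kernel $L'$. It descends to $\Psi_F(B)$ and extends to a pure state of $C(F,B/L)$, which factors
through evaluation at some $\chi\in F$. So the state vanishes on $L_\chi$. Hence
$L_\chi\subseteq L'$, and equality holds by maximality.

Thus the continuous map $\chi\mapsto L_\chi$ is closed. It is surjective because
$\ker\Psi_{\widehat G}$ is a proper $\gamma$-invariant ideal, and so is zero. Its fibres are the
cosets of $K$, which is closed because $\{L\}$ is closed. This proves the first two assertions.

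For $p\in K^\perp$, the Dauns--Hofmann theorem applied to $L_\chi\mapsto\chi(p)$ gives a central
unitary multiplier $U_p$ with $\pi(\gamma_\chi(U_pb))=\chi(p)\pi(\gamma_\chi(b))$. If $b\in B_q$,
then $\Psi_{\widehat G}(U_pb)$ is the function $\chi\mapsto\chi(p+q)\pi(b)$. As
$\Psi_{\widehat G}$ is injective and carries $\gamma$ to translation, $U_pb\in B_{p+q}$.
\end{proof}

\begin{prop}\label{prp:gap}
Let $K$ be as in Proposition~\ref{prp:prim}. Suppose that $x\in B_m$ and $y\in B_n$, with
$\|x\|=1$ and $m-n\notin K^\perp$. Then
\[
\delta:=\sup\{\|xbx^*-yby^*\|:b\in B\text{ homogeneous},\ \|b\|\le1\}\ge1.
\]
\end{prop}
\begin{proof}
Compose a pure state of $B_0$ with the conditional expectation, and let $H$ be the GNS space of
the resulting state, with cyclic vector $\Omega$. The kernel of this representation is
$\gamma$-invariant, so we may regard $B$ as acting faithfully on $H$. We have
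$H=\bigoplus_gH_g$, where $H_g=\overline{B_g\Omega}$, and $B_gH_h\subseteq H_{g+h}$. The algebra
$B_0$ acts irreducibly on $H_0$. We claim that
\begin{itemize}
\item[$(*)$] every contraction $H_h\to H_g$ is a strong limit of restrictions to $H_h$ of
contractions in $B_{g-h}$.
\end{itemize}
Let $R_h$ be the projection onto $H_h$. The operators $bR_h$, with $b$ homogeneous and $h\in G$,
span a $*$-algebra. An operator in its commutant commutes with every $R_h$ and with $B$. So it is
scalar on $H_0$, and hence on $H$. By Kaplansky's theorem, every contraction $H_h\to H_g$ is
therefore a strong limit of operators $bR_h$ with $b\in B_{g-h}$ and $\|bR_h\|\le1$. Replacing $b$
by $bf(b^*b)$, where $f(s)=\min\{1,s^{-1/2}\}$, makes $\|b\|\le1$ without changing $bR_h$. This
proves $(*)$. In particular, each nonzero $H_h$ is irreducible for $B_0$ and cyclic for $B$.

Put $p=m-n$. Take a unit vector $w$ in some $H_h$ with $t:=\|xw\|^2>0$. Since $x$ maps the
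subspaces $H_h$ into mutually orthogonal subspaces, $t$ can be made arbitrarily close to $1$. So
it suffices to show that $t\le\delta$. Note that $x^*xw\in H_h$ and $y^*xw\in H_{h+p}$.

Suppose first that $H_h$ and $H_{h+p}$ are inequivalent $B_0$-modules; the latter may be zero.
Then the projection of $H_h\oplus H_{h+p}$ onto $H_h$ is a strong limit of contractions
$b\in B_0$. Along such a net,
\[
\big((xbx^*-yby^*)xw\mid xw\big)\longrightarrow\|x^*xw\|^2\ge t^2.
\]
The left-hand side has modulus at most $\delta t$, so $t\le\delta$.

Now suppose that there is a unitary $B_0$-intertwiner $Z_0\colon H_h\to H_{h+p}$. For $v,v'$ in
the same $H_g$, the inner product $(bv\mid b'v')$ depends only on the degree-zero part of
$b'^*b$. So the formula $Z(bv)=bZ_0v$, for $b\in B$ and $v\in H_h$, defines a unitary $Z$ on $H$.
It commutes with $B$, and $ZH_g=H_{g+p}$. Put $y'=Zy$. Then $y'$, like $x$, maps each $H_g$ into
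$H_{g+m}$, and $y'by'^*=yby^*$ for $b\in B$.

Let $v$ be a unit vector in some $H_g$. By $(*)$, there are contractions $b\in B_{g-h}$ converging
strongly on $H_h$ to $(\,\cdot\mid w)v$. Both $x^*xw$ and $y'^*xw$ lie in $H_h$, so
\[
(xbx^*-y'by'^*)xw\longrightarrow t\,xv-\lambda\,y'v,\qquad\text{where }\lambda=(xw\mid y'w).
\]
Hence $\|(tx-\lambda y')v\|\le\delta$. The scalar $\lambda$ does not depend on $v$ or $g$, and
$tx-\lambda y'$ maps the $H_g$ into mutually orthogonal subspaces. Therefore
$\|tx-\lambda Zy\|\le\delta$.

Choose an irreducible representation $\rho$ of $C^*(B,Z)$ with $\|\rho(x)\|=1$. As $Z$ is
central, $\rho(Z)$ is a scalar $z$, and $\rho|_B$ is irreducible. So $K$ preserves the kernel of
$\rho|_B$, and acts on $\rho(B)$. Applying this action to the last inequality gives
\[
\|t\rho(x)-\overline{\chi(p)}\lambda z\rho(y)\|\le\delta\qquad(\chi\in K).
\]
Since $p\notin K^\perp$, integrating over $K$ removes the second term, and $t\le\delta$.
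\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is not cofinal, then $\Oo_X$ is not simple. So let $X$ be cofinal, and let $Y$, $Q$ and $C$
be as in Proposition~\ref{prp:reduced}. Apply Proposition~\ref{prp:prim} to $C$. Since $C$ is full
and hereditary, $\Prim\Oo_X$ and $\Prim C$ are equivariantly homeomorphic. Thus $K$ does not
depend on $I$, and $\Prim\Oo_X\cong\widehat G/K$ is the dual of $K^\perp$.

If $p\notin K^\perp$, then $\Delta(p)\ge1$ by Lemma~\ref{lem:Delta} and
Proposition~\ref{prp:gap}.

Let $p\in K^\perp$ and $0<\varepsilon<1/2$. Take $a\in I$ of norm one, and a local $b\in C_p$
with $\|b-U_pa\|<\varepsilon$. Fix $N\in Q$ with $bY_N\subseteq Y_{N+p}$. As $Y$ is injective,
there is $\tau\in Y_N$ with $\|\tau\|\le2$ such that $\eta:=a\tau$ has norm one. Then
$\|b\tau-U_p\eta\|\le2\varepsilon$. So $b\tau\ne0$, and the unit vector
$\xi=b\tau/\|b\tau\|\in Y_{N+p}$ satisfies $\|\xi-U_p\eta\|\le4\varepsilon$. Since
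$(U_p\eta)b'(U_p\eta)^*=\eta b'\eta^*$ for all $b'\in C$, Lemma~\ref{lem:Delta} gives
$\Delta(\xi,\eta)\le8\varepsilon$. Hence $\Delta(p)=0$.

This proves the dichotomy, and shows that $\Per(X)=K^\perp$. Finally, $\Oo_X$ is simple exactly
when $\Prim\Oo_X$ is a point, that is, when $\Delta(p)\ge1$ for all $p\ne0$.
\end{proof}

\begin{rmk}
The constant $1$ is best possible. Take a $k$-graph with simple $C^*$-algebra and at least two
vertices, an edge $e$, and a vertex $v\ne r(e)$. Then $s_ebs_e^*$ and $s_vbs_v$ lie in orthogonal
corners, so $\Delta(s_e,s_v)\le1$.
\end{rmk}

\begin{rmk}
Let $c$ be a $\TT$-valued cocycle on a cofinal $k$-graph, and adopt the notation of
\cite[Theorem~3.4]{KPS2}. A central unitary multiplier of degree $p$ commutes with
$C_0(\Lambda^\infty)$, so it is supported on the interior of the isotropy. Hence
$p\in\Per(\Lambda)$, and the multiplier is a continuous function $(x,p,x)\mapsto f(x)\in\TT$.
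Centrality says that $f(r(\alpha))=r^\sigma_\alpha(p)f(s(\alpha))$ for all
$\alpha\in\Gg_\Lambda$. So $\Per(X(\Lambda,c))$ consists of the $p\in Z_\omega$ for which
$\alpha\mapsto r^\sigma_\alpha(p)$ is a continuous coboundary. By that theorem and ours, the
action on $\Lambda^\infty\times\widehat Z_\omega$ is minimal exactly when this group is zero.
\end{rmk}

\section{Exact periodicity, and crossed products by quasifree actions}\label{sec:exact}

In this section we show that the criterion is algebraic whenever $A$ has a minimal nonzero
$X$-invariant ideal $I$. This is the case if $A$ has finitely many ideals, and for
$X(\Lambda,c)$ if $\Lambda$ is strongly connected or has finitely many vertices. Such an $I$ is
reduced, because each $I\cap\ker\phi_n$ is $X$-invariant. Condition~(2) below generalises the
description of periodic one-vertex $2$-graphs by Davidson and Yang \cite[Theorem~3.1]{DY}. The
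identity in~(3) is familiar from Martindale's work on prime rings \cite{M}.

\begin{thm}\label{thm:exact}
Let $X$ be cofinal, and suppose that $I$ is minimal among the nonzero $X$-invariant ideals. Let
$Y=IX$ and $Q=\{n:Y_n\ne0\}$. Then $\Per(X)\subseteq Q-Q$, and for $m,n\in Q$ the following are
equivalent:
\begin{enumerate}
\item $m-n\in\Per(X)$;
\item there is a unitary bimodule map $V\colon Y_n\to Y_m$ such that $V\otimes1_j=1_j\otimes V$
for all $j\in Q$;
\item there are nonzero $\xi\in Y_m$ and $\eta\in Y_n$ such that $\xi\zeta\eta=\eta\zeta\xi$ for
all $j\in Q$ and $\zeta\in Y_j$.
\end{enumerate}
When they hold, the central unitary $U_{m-n}$ of Proposition~\ref{prp:prim}, for the algebra
$C=\overline{I\Oo_XI}$, satisfies $U_{m-n}Y_n=Y_m$.
\end{thm}
\begin{proof}
The inclusion $\Per(X)\subseteq Q-Q$ holds by definition. A $Y$-invariant ideal of $I$ is an
$X$-invariant ideal of $A$, and so is $0$ or $I$.

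$(1)\Rightarrow(2)$. Put $p=m-n$ and $U=U_p$. Fix a unit vector $\tau\in Y_n$ and
$\varepsilon>0$. Choose positive $a,a'\in I$ with $a'a=a\ne0$, and a local $b\in C_p$ with
$\|b-Ua'\|<\varepsilon$. Choose $N_0$ so that $bY_N\subseteq Y_{N+p}$ for $N\in N_0+Q$. The
closed span of the sets $\langle aY_N,aY_N\rangle$, for $N\in N_0+Q$, is a nonzero $Y$-invariant
ideal, and so is $I$.

It follows that $I$ has an approximate identity of contractions of the form
$e=\sum_i\zeta_i^*\zeta_i$, with finitely many $\zeta_i\in aY_{N_i}$ and $N_i\in N_0+Q$. Indeed,
if $s$ is any sum of this form and $\kappa>0$, then replacing $\zeta_i$ by
$\zeta_i(s+\kappa)^{-1/2}$ shows that $s(s+\kappa)^{-1}$ is another, and
$\zeta_is(s+\kappa)^{-1}\to\zeta_i$ as $\kappa\to0$.

Choose such an $e$ with $\|e\tau-\tau\|<\varepsilon$. The map $y\mapsto\sum_i\zeta_i^*y\zeta_i$ is
contractive, and sends $Ua'$ to $Ue$. Hence
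\[
\Big\|U\tau-\sum_i\zeta_i^*b\zeta_i\tau\Big\|<2\varepsilon.
\]
Each $\zeta_i^*b\zeta_i\tau$ belongs to $Y_{N_i}^*Y_{N_i+m}\subseteq Y_m$. So $UY_n\subseteq Y_m$,
and the same argument for $U^*$ gives equality. Let $V$ be multiplication by $U$. As $U$ is
central, $V$ is a unitary bimodule map, and both $V\otimes1_j$ and $1_j\otimes V$ are
multiplication by $U$ on $Y_{n+j}$.

$(2)\Rightarrow(3)$. Take any nonzero $\eta\in Y_n$, and put $\xi=V\eta$. Then
\[
\xi\zeta\eta=(V\otimes1_{j+n})(\eta\zeta\eta)=(1_{j+n}\otimes V)(\eta\zeta\eta)=\eta\zeta\xi.
\]

$(3)\Rightarrow(1)$. The set $J=\{a\in I:a\zeta\eta=0\text{ for all }\zeta\in Y\}$ is a
$Y$-invariant ideal. It is proper because $\eta\ne0$, and so $J=0$. Let $b\in C$ be local, and
put $y=\xi b\eta-\eta b\xi$. For large $N$ and $\tau\in Y_N$, the element $b\eta\tau$ lies in
$Y$. Using~(3) twice,
\[
\xi(b\eta\tau)\eta=\eta(b\eta\tau)\xi=\eta b(\eta\tau\xi)=\eta b\xi\tau\eta.
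\]
So $y\tau\eta=0$. Replacing $\tau$ by $\tau\zeta$, we see that $\langle y\tau,y\tau\rangle\in J$
for large $N$. Thus $yY_N=0$, and $y=0$ by Lemma~\ref{lem:norm}. By density,
$\xi b\eta=\eta b\xi$ for all $b\in C$.

Let $\rho$ be an irreducible representation of $C$. Each of $\xi$ and $\eta$ generates a nonzero
$\gamma$-invariant ideal, so neither is killed by $\rho$. We have
$\rho(\xi)S\rho(\eta)=\rho(\eta)S\rho(\xi)$ for every bounded operator $S$. Taking $S$ of rank
one shows that $\rho(\xi)$ and $\rho(\eta)$ are proportional. The group $K$ acts on $\rho(C)$, so
$\chi(m)=\chi(n)$ for $\chi\in K$. That is, $m-n\in K^\perp=\Per(X)$.
\end{proof}

It suffices to check the equation in~(2) on generators of $Q$. Combining the theorem with
Lemma~\ref{lem:cofinal}(2), we obtain the higher-rank form of Schweizer's theorem \cite{Sch}.

\begin{cor}\label{cor:schweizer}
Suppose that $A$ is unital and that every $X_n$ is full. Then $\Oo_X$ is simple if and only if
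$A$ has no nontrivial $X$-invariant ideals and, for $m\ne n$, no unitary bimodule map
$V\colon X_n\to X_m$ satisfies $V\otimes1_j=1_j\otimes V$ for all $j\in P$.
\end{cor}

In rank one, Schweizer needs only that the $X_n$ with $n>0$ are not isomorphic to $A$. In higher
rank the equation for $V$ is essential: all fibres of the system for an irrational rotation
algebra are isomorphic.

If $\Lambda$ is strongly connected, then $c_0(\Lambda^0)$ has no nontrivial invariant ideals. So
we also obtain the following, whose last statement is due to Fowler \cite{F1} for one vertex.

\begin{cor}\label{cor:graph}
Let $c$ be a unitary twist of a strongly connected row-finite $k$-graph $\Lambda$ with no sources,
and let $X=X(\Lambda,c)$. Then $C^*(\Lambda,c)$ is nonsimple if and only if there are $m\ne n$
and nonzero $\xi\in X_m$ and $\eta\in X_n$ with $\xi s_\lambda\eta=\eta s_\lambda\xi$ for all
$\lambda\in\Lambda$. If the matrices $M^n=(|v\Lambda^nw|)_{v,w}$, for $n\in\NN^k$, are pairwise
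distinct, then $C^*(\Lambda,c)$ is simple for every unitary twist $c$.
\end{cor}

We turn to crossed products. Let $\Gamma$ be a discrete abelian group, and let $\omega$ be a
normalised $\TT$-valued $2$-cocycle on $\Gamma$. Put
$Z_\omega=\{g:\omega(g,h)=\omega(h,g)\text{ for all }h\}$. An action $\beta$ of $\Gamma$ on $\Oo_X$
is \emph{quasifree} if $\beta_g(X_n)=X_n$ for all $g$ and $n$. The case where $\Gamma=\ZZ^l$ acts
on an untwisted aperiodic $k$-graph algebra by multiplying each $s_\lambda$ by a scalar is
\cite[Theorem~5.1]{KPS2}. We write $u_g$ for the canonical unitary multipliers of the twisted
crossed product.

\begin{cor}\label{cor:crossed}
Let $X$ be injective, and let $\beta$ be a quasifree action of $\Gamma$.
\begin{enumerate}
\item The spaces $X'_{(n,g)}=X_nu_g$ form an injective product system over $P\times\Gamma$, and
$\Oo_X\rtimes_{\beta,\omega}\Gamma\cong\Oo_{X'}$. So Theorem~\ref{thm:main} characterises
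simplicity of the crossed product.
\item Suppose that no nontrivial ideal of $A$ is both $X$-invariant and $\beta$-invariant. Then
the crossed product is nonsimple if and only if there are $g\in\Gamma$ and nonzero $\xi\in X_m$
and $\eta\in X_n$, with $(m-n,g)\ne0$, such that
\[
\omega(g,h)\,\xi\beta_g(\zeta)\beta_{g+h}(\eta)=\omega(h,g)\,\eta\zeta\beta_h(\xi)
\qquad(\zeta\in X,\ h\in\Gamma).
\]
\item Let $X=X(\Lambda,c)$ be as in Corollary~\ref{cor:graph}, with the $M^n$ pairwise distinct,
and suppose that $\beta$ fixes every $s_v$. Then the crossed product is nonsimple if and only if
there are $g\in Z_\omega\setminus\{0\}$ and $z\colon\Lambda^0\to\TT$ with
$\beta_g(s_\lambda)=\overline{z(r(\lambda))}z(s(\lambda))s_\lambda$ for all $\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
The relations $u_g\xi=\beta_g(\xi)u_g$ and $u_gu_h=\omega(g,h)u_{g+h}$ show that $X'$ is an
injective product system generating the crossed product. The gauge action commutes with $\beta$,
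so it combines with the dual action to give an action of $\widehat G\times\widehat\Gamma$.
Averaging over $\widehat\Gamma$ shows that a nonzero invariant ideal has nonzero intersection
with $\Oo_X$, and hence with $A$. So (1) follows from Corollary~\ref{cor:recognise}.

An ideal of $A$ is $X'$-invariant exactly when it is $X$-invariant and $\beta$-invariant. So (2)
is Theorem~\ref{thm:exact}(3), written out for the vectors $\xi u_g$, $\eta$ and $\zeta u_h$.

In (3), each $X_mu_g$ is isomorphic to $X_m$ as a correspondence. So by
Theorem~\ref{thm:exact}(2), every element of $\Per(X')$ has the form $(0,g)$. Its central unitary
maps $A$ onto $Au_g$, and so equals $zu_g$ for some $z\colon\Lambda^0\to\TT$. A multiplier $zu_g$
is central exactly when $g\in Z_\omega$ and $\beta_g$ has the stated form. Conversely, such a
central multiplier with $g\ne0$ is not scalar, so the crossed product is not simple.
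\end{proof}

\section{Examples}\label{sec:examples}

We begin by showing that the hypothesis on $I$ in Theorem~\ref{thm:exact} cannot be dropped,
even for scalar twists. This is why Theorem~\ref{thm:main} involves an estimate.

\begin{example}\label{ex:approx}
Let $\Sigma$ be the $1$-graph with vertices $v_1,v_2,\dots$ and two edges $e_n,f_n$ from
$v_{n+1}$ to $v_n$. Let $\varphi\colon\Sigma\to\TT$ be the functor with $\varphi(e_n)=1$ and
$\varphi(f_n)=\exp(i2^{-n})$, and let $\beta(s_\mu)=\varphi(\mu)s_\mu$. The system $X'$ of
Corollary~\ref{cor:crossed} for $C^*(\Sigma)\rtimes_\beta\ZZ$ is cofinal. Its algebra is that of
a scalar twist of the $2$-graph $\Sigma\times\NN$ \cite[Theorem~5.1]{KPS2}.

As $r\to\infty$, the sums $\sum_{\mu\in v_n\Sigma^r}\varphi(\mu)s_\mu s_\mu^*$ converge in norm to
an element $w$ with $\|w-s_{v_n}\|\le2^{1-n}$. On the corner determined by $s_{v_n}$, conjugation
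by $w$ agrees with conjugation by $u_1$. So $\Delta(s_{v_n}u_1,s_{v_n})\le2^{2-n}$. Thus
$(0,1)\in\Per(X')$, and the algebra is not simple.

However, no unitary $V$ between distinct fibres satisfies Theorem~\ref{thm:exact}(2). A bimodule
unitary must preserve the length $r$ of paths in $\Sigma$, so it has the form
$\tau u_l\mapsto V'(\tau)u_{l+q}$ with $q\ne0$. For $j=(r+1,0)$, the equation in~(2) reads
$V'\otimes\beta^q=1\otimes V'$ on each space
$\ell^2(v_n\Sigma^{2r+1})=(\CC^2)^{\otimes(2r+1)}$. On the middle tensor factor, the left-hand
side acts by $\operatorname{diag}(1,\exp(iq2^{-n-r}))$, which is not scalar, and the right-hand
side acts trivially.
\end{example}

We finish with the relations of Power and Solel \cite{PS}. Let $E$ and $F$ be Hilbert spaces of
finite dimensions $d,d'\ge2$. Every unitary $u\colon E\otimes F\to F\otimes E$ determines a
product system over $\NN^2$ with $A=\CC$, $X_{(1,0)}=E$ and $X_{(0,1)}=F$ \cite{FS}. These are the
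unitary twists of a one-vertex $2$-graph. Write $\Oo_u$ for the covariance algebra. Orthonormal
bases $(e_i)$ of $E$ and $(f_j)$ of $F$ are Cuntz families in $\Oo_u$. The scalar twists of
one-vertex $2$-graphs correspond to the $u$ that are monomial in some pair of bases. They form a
null set, since they depend on at most $d^2+d'^2+dd'<(dd')^2$ real parameters.

Below, products of subspaces denote linear spans. We have $EE^*\cong M_d$ and
$F^*E\subseteq F^*EFF^*=EF^*$, so $F^*EE^*F\subseteq EE^*$. Hence
\[
D_0=EE^*,\qquad D_{j+1}=C^*(F^*D_jF)
\]
defines a decreasing sequence of unital subalgebras of $M_d$. It is constant as soon as two
consecutive terms agree. These are support algebras in the sense of \cite{SW}, and the following
test is a noncommutative analogue of the aperiodicity criterion in \cite[Section~4]{DY}.

\begin{prop}\label{prp:test}
If $\Oo_u$ is not simple, then $D_j=\CC1$ for large $j$. In particular, $\Oo_u$ is simple if
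$D_1=D_0$, and this holds for an open dense set of $u$ of full Haar measure.
\end{prop}
\begin{proof}
Suppose that $\Oo_u$ is not simple. By Theorem~\ref{thm:exact} and a comparison of dimensions,
there are $a,b>0$ and a central unitary $U$ with $UF^b=E^a$. Hence
$D_0\subseteq E^a(E^a)^*=F^b(F^b)^*$. By induction $D_j\subseteq F^{b-j}(F^{b-j})^*$ for $j\le b$,
and so $D_b=\CC1$.

We have $D_1=D_0$ exactly when the matrices $f_i^*e_je_l^*f_r$ have trivial commutant. This is a
maximal-rank condition, so it is the nonvanishing of a real polynomial in the entries of $u$. It
holds when $e_if_j=f_je_i$ for all $i,j$. The unitary group is a connected real-analytic
manifold, so the zero set of this polynomial is closed, nowhere dense and null.
\end{proof}

In the smallest case we can list the exceptions.

\begin{thm}\label{thm:2x2}
Let $d=d'=2$. Then $\Oo_u$ is nonsimple if and only if both of the following hold.
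\begin{enumerate}
\item There are orthonormal bases $(e_i)$ and $(f_j)$ indexed by $\ZZ/2$, an element
$\epsilon\in\ZZ/2$ and scalars $w_{ij}\in\TT$ such that $e_if_j=w_{ij}f_{i+\epsilon}e_j$.
\item With $v_{ij}=w_{ij}w_{i+\epsilon,j+\epsilon}$, the numbers $v_{00}$, $v_{11}$ and
$v_{01}v_{10}$ are roots of unity.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\Oo_u$ is not simple; we first prove~(1). Put $D=EE^*\cap FF^*$, and note that
$D_{j+1}=\CC1$ exactly when $D_j\subseteq D$. The $D_j$ decrease strictly until they reach
$\CC1$, so $D_2=\CC1$. Hence $D_1\subseteq D$. Also $D\ne\CC1$, as it contains the last nonscalar
$D_j$. By symmetry, $E^*FF^*E\subseteq D$.

If $D=EE^*=FF^*$, choose bases with $e_ie_j^*=f_if_j^*$. Then $W_0=f_0^*e_0$ is a unitary with
$FW_0=E=W_0F$. Choose a new basis $(f_j)$ of eigenvectors for the unitary $f\mapsto W_0fW_0^*$ of
$F$, with eigenvalues $t_j$, and put $e_j=f_jW_0$. Then $e_if_j=t_jf_ie_j$.

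Otherwise $D$ is two-dimensional, and we choose bases such that $e_ie_i^*=f_if_i^*\in D$. Then
$f_i^*e_j=0$ for $i\ne j$, and $W_i=f_i^*e_i$ is a unitary with $W_iF=E$ and $e_i=f_iW_i$. The
algebra $D_1$ is generated by $W_0W_1^*$. It is not $\CC1$, because $D_0\not\subseteq D$, and so
$D_1=D$. Since $W_0^*(W_0W_1^*)W_0=W_1^*W_0\in E^*FF^*E\subseteq D$, the unitary $W_0$ normalises
$D$. As $W_1\in DW_0$, both $W_i$ induce the same permutation $j\mapsto j+\epsilon$ of the minimal
projections of $D$. So $W_if_j\in\TT e_{j+\epsilon}$, and $e_if_j\in\TT f_ie_{j+\epsilon}$.
Relabelling $e_{i+\epsilon}$ as $e_i$ gives~(1).

Now assume (1); we show that nonsimplicity is equivalent to~(2). Put $q_j=f_jf_j^*$ and
$W=\sum_ie_if_i^*$. Then $W$ is a unitary of degree $(1,-1)$, with $Wq_j=q_{j+\epsilon}W$ and
$Wf_iq_j=w_{ij}f_{i+\epsilon}Wq_j$. Hence, for $N\ge1$,
\begin{equation}\label{eq:W}
W^{2N}f_iq_j=v_{ij}^Nf_iW^{2N}q_j.
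\end{equation}
If (2) holds, choose $N$ and $t_0,t_1\in\TT$ with $v_{ij}^N=\overline{t_i}t_j$. When $\epsilon=1$
we have $v_{01}=v_{10}$, and we arrange that $t_0=t_1=1$. The unitary $W^{2N}(t_0q_0+t_1q_1)$ then
commutes with $W$, and by~\eqref{eq:W} with each $f_i$. So it is a nonscalar central element, and
$\Oo_u$ is not simple.

Conversely, if $\Oo_u$ is not simple, then its periodicity group is a nonzero subgroup of
$\ZZ(1,-1)$. So Theorem~\ref{thm:exact} gives $N\ge1$ and a central unitary $U$ with
$UF^{2N}=E^{2N}$. Since $WF=E$ and $EF=FE$, we also have $W^{2N}F^{2N}=E^{2N}$. So the unitary
$R=U^*W^{2N}$ lies in $F^{2N}(F^{2N})^*$. By~\eqref{eq:W}, $f_l^*Rf_i=0$ for $l\ne i$, and
\[
f_i^*Rf_i=R\,(v_{i0}^Nq_0+v_{i1}^Nq_1).
\]
This equation shows that if $R\in F^r(F^r)^*$ with $r\ge2$, then $R\in F^{r-1}(F^{r-1})^*$. Hence
$R=t_0q_0+t_1q_1$ for some $t_i\in\TT$, and $v_{ij}^N=t_i\overline{t_j}$. This gives~(2).
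\end{proof}

\end{document}
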